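\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\LN}{\Delta_{\operatorname{N}}}
\newcommand{\LD}{\Delta_{\operatorname{D}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Compactness of Neumann isospectral flat surfaces]
{Compactness of Neumann isospectral planar domains and flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 58J53; Secondary: 58J52, 35K08}
\keywords{isospectral compactness, Neumann boundary condition, zeta-determinant, Dirichlet-to-Neumann operator, heat coefficients}

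\begin{abstract}
Osgood, Phillips and Sarnak proved that the planar domains with a given Dirichlet spectrum form a $C^{\infty}$-compact family, and Kim extended this to flat surfaces with boundary. We prove the corresponding theorem for the Neumann spectrum, for planar domains of any connectivity and oriented flat surfaces of any genus. The symbol of the Dirichlet-to-Neumann operator with parameter gives the leading terms of the Neumann heat coefficients, and its zeta-determinant compares the Neumann and Dirichlet determinants. We show that when an isospectral surface becomes thin, the log of the Dirichlet determinant diverges like a power of the thickness, while the log of the Dirichlet-to-Neumann determinant grows at most logarithmically.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{flat surface} we mean a compact connected oriented Riemannian surface $(M,g)$ with zero Gauss curvature and non-empty smooth boundary $Y$. The basic example is the closure of a smooth bounded domain in ${\mathbb R}^{2}$. We write $M^{\circ}$ for the interior, $A$ for the area, $L$ for the length of $Y$ and $\chi$ for the Euler characteristic. The number $b$ of components of $Y$ is at most $2-\chi$. Let $s$ be the arclength on $Y$, $D=-i\partial_{s}$, and let $\kappa$ be the geodesic curvature of $Y$, positive for a disc. Thus $\int_{Y}\kappa\,ds=2\pi\chi$.

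We denote by $\LN$ and $\LD$ the non-negative Laplacian $\Delta$ with Neumann and Dirichlet boundary conditions. As $t\rightarrow0^{+}$ (see \cite{Gi}),
\begin{equation}\label{E:1.1}
\Tr e^{-t\LN}\;\sim\;\frac{A}{4\pi t}+\frac{L}{8\sqrt{\pi t}}+\frac{\chi}{6}+\sum_{j\geq1}a_{j}t^{j/2},\qquad a_{j}=\int_{Y}P_{j}(\kappa,\kappa',\dots)\,ds .
\end{equation}
Here $P_{j}$ is a universal polynomial, homogeneous of weight $j+1$ when $\kappa^{(i)}$ has weight $i+1$. We call $A,L,\chi,a_{1},a_{2},\dots$ the \emph{Neumann heat coefficients}.

For $\lambda\geq0$ the Dirichlet-to-Neumann operator is given by $Q(\lambda)f=\partial_{\nu}\varphi$, where $(\Delta+\lambda)\varphi=0$, $\varphi|_{Y}=f$ and $\nu$ is the outward unit normal. For each of these operators ${\mathcal D}$, let $\zeta_{\mathcal D}$ be the zeta function of its positive eigenvalues. We write $e^{-\zeta_{\mathcal D}'(0)}$ as $\Det{\mathcal D}$ if ${\mathcal D}$ is invertible and as $\Det^{\ast}{\mathcal D}$ otherwise.

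\begin{definition}\label{Definition:1.1}
Let $\ell$ be the least length of a component of $Y$. Let $w$ be the least length of a geodesic segment in $M$ which meets $Y$ orthogonally at both ends. The thickness of $M$ is $\ep=\min\{1,\ell,w\}$.
\end{definition}

We say that $(M_{j},g_{j})$ converges to $(M,g)$ in the $C^{\infty}$ topology if there are diffeomorphisms $\phi_{j}:M\rightarrow M_{j}$ such that $\phi_{j}^{\ast}g_{j}\rightarrow g$ with all derivatives, up to the boundary.

Neither the Dirichlet nor the Neumann spectrum determines a planar domain \cite{GWW}, and one asks how large an isospectral family can be. For the Dirichlet spectrum, Melrose \cite{Me} bounded $\kappa$ and all its derivatives by the heat coefficients. Such bounds still allow a neck to pinch off. Osgood, Phillips and Sarnak \cite{OPS} excluded this by means of $\Det\LD$ and obtained compactness for planar domains. Their properness theorem for the determinant fails in higher genus \cite{Kh}, but Kim \cite{Ki} nevertheless proved compactness for Dirichlet isospectral flat surfaces. For the Steklov spectrum of planar domains, compactness was obtained recently by Jin and Wang \cite{JW}.

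To our knowledge the question has remained open for the Neumann spectrum. For simply connected domains the Neumann determinant reduces to the Dirichlet one, since then $\Det^{\ast}Q(0)=L$ \cite{EW}. In general $\Det^{\ast}Q(0)/L$ is a non-trivial conformal invariant \cite{GG}, which is unbounded already for annuli.

In this paper we prove that the flat surfaces with a given Neumann spectrum form a compact set in the $C^{\infty}$ topology (Theorem \ref{Theorem:5.2}). Corollary \ref{Corollary:5.3} is the statement for planar domains. Both follow from the estimate
\begin{equation}\label{E:1.2}
-\ln\Det^{\ast}\LN\;\geq\;\ep^{-1/7}-C,
\end{equation}
where $C$ depends only on the Neumann heat coefficients.

The main idea is taken from Kirsten and Lee \cite{KL}, who build on \cite{BFK}: two boundary conditions are compared through $Q(\lambda)$, whose symbol is computed from a Riccati equation. In Section 2 we use this symbol to find the leading term of every $a_{2n+1}$. In Section 3 we use their determinant formula to pass from $\LN$ to $\LD$ at a cost of order $\ln(1/\ep)$. In Section 4 we show that $-\ln\Det\LD$ grows like a power of $1/\ep$, which absorbs this cost. The theorems of \cite{Ki,Me,OPS} are not used.

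Throughout, $C$ and $c$ denote positive constants which depend only on the Neumann heat coefficients, and on the order of differentiation when one is involved.

\section{The symbol of $Q(\lambda)$ and the Neumann heat coefficients}

Since the polynomials $P_{j}$ are universal, we may compute them on planar domains. Consider a smooth family of such domains whose boundary moves with outward normal speed $h$, and denote the derivative along the family by a dot. By Hadamard's formula, a Neumann eigenvalue $\mu$ with real normalized eigenfunction $\phi$ satisfies
\[
\dot\mu=\int_{Y}h\,\big((\partial_{s}\phi)^{2}-\mu\phi^{2}\big)\,ds .
\]
For a multiple eigenvalue this holds after summing over an orthonormal basis of the eigenspace. By the min-max principle $\dot\mu=O(\mu)$, so the series $\Tr(\LN+\lambda)^{-2}$ may be differentiated term by term. For $\lambda>0$, the kernel of $Q(\lambda)^{-1}$ is the restriction to $Y\times Y$ of $\sum_{j}\phi_{j}\otimes\phi_{j}/(\mu_{j}+\lambda)$. Using $\partial_{\lambda}^{2}\frac{\lambda}{\mu+\lambda}=-\frac{2\mu}{(\mu+\lambda)^{3}}$, we get
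\begin{equation}\label{E:2.1}
\big(\Tr(\LN+\lambda)^{-2}\big)^{\textstyle\cdot}=-\int_{Y}h(s)\,k_{\lambda}(s,s)\,ds,
\end{equation}
where $k_{\lambda}$ is the kernel of the operator $\partial_{\lambda}^{2}\big(DQ(\lambda)^{-1}D+\lambda Q(\lambda)^{-1}\big)$ of order $-3$.

The operator $Q(\lambda)$ is an elliptic pseudodifferential operator with parameter \cite{BFK,KL}. Integrating the homogeneous components of the symbol therefore gives
\begin{equation}\label{E:2.2}
k_{\lambda}(s,s)\;\sim\;\sum_{j\geq0}e_{j}(s)\,\lambda^{-1-j/2},\qquad\lambda\rightarrow\infty,
\end{equation}
locally uniformly in the family, where $e_{j}$ is a polynomial of weight $j$ in $\kappa,\kappa',\dots$. We need only its linear part. Put
\[
\beta_{m}=4^{-m}\binom{2m}{m},\quad\beta_{-1}=0,\qquad I_{k}=\int_{\mathbb R}\frac{d\sigma}{\cosh^{k}\sigma},\qquad
\gamma_{m}=\frac{\beta_{m}I_{2m+1}+\beta_{m-1}I_{2m+3}}{4^{m+1}\pi}>0 .
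\]

\begin{lemma}\label{Lemma:2.1}
The linear part of $e_{2m+1}$ is $\big(m^{2}-\frac14\big)\gamma_{m}\,\kappa^{(2m)}$.
\end{lemma}

\begin{proof}
Let $u$ be the distance to $Y$, so that $g=J^{2}ds^{2}+du^{2}$ with $J=1-\kappa u$. Let $Q=Q_{u}(\lambda)$ be the Dirichlet-to-Neumann operator of the region at distance at least $u$ from $Y$. A solution of $(\Delta+\lambda)\varphi=0$ satisfies $\partial_{u}\varphi=-Q\varphi$. Differentiating once more gives the Riccati equation (cf. Lemma 3.1 in \cite{KL})
\[
Q^{2}-\partial_{u}Q+\kappa J^{-1}Q=\lambda+(J^{-1}D)^{2},
\]
which determines the homogeneous components of the symbol recursively. The part independent of $\kappa$ is $Q_{0}=\sqrt{D^{2}+\lambda}$, and the linear part $Q_{1}$ satisfies
\[
Q_{0}Q_{1}+Q_{1}Q_{0}-\partial_{u}Q_{1}+\kappa Q_{0}=u\,(\kappa D^{2}+D\kappa D).
\]
To solve this we put $\kappa=e^{ips}$. The homogeneous components are then the terms of the Taylor series in $p$. Write
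\[
\xi'=\xi+p,\qquad\alpha=\sqrt{\xi^{2}+\lambda},\qquad\alpha'=\sqrt{\xi'^{2}+\lambda},\qquad Q_{1}e^{i\xi s}=q(u)e^{i\xi's}.
\]
The equation becomes $(\alpha+\alpha')q-\partial_{u}q+\alpha=u\,\xi(\xi+\xi')$. The recursion produces its solution which is polynomial in $u$, and for this solution
\[
q(0)=\frac{\xi\xi'-\lambda-\alpha\alpha'}{(\alpha+\alpha')^{2}} .
\]
The linear part of $Q^{-1}$ is $-Q_{0}^{-1}Q_{1}Q_{0}^{-1}$. Hence the linear part of \eqref{E:2.2} is the Taylor series in $p$ of $\partial_{\lambda}^{2}F$, multiplied by $e^{ips}$, where
\[
F=-\frac{1}{2\pi}\int_{\mathbb R}\frac{(\xi\xi'+\lambda)\,q(0)}{\alpha\alpha'}\,d\xi .
\]

Substitute $\xi=\sqrt{\lambda}\sinh(\sigma-\tau)$ and $\xi'=\sqrt{\lambda}\sinh(\sigma+\tau)$. Then $\cosh\sigma\sinh\tau=x$, where $x=p/(2\sqrt\lambda)$, and
\begin{gather*}
q(0)=-\frac{1}{2\cosh^{2}\sigma},\qquad
\frac{\xi\xi'+\lambda}{\alpha\alpha'}=\frac{\cosh^{2}\sigma-\sinh^{2}\tau}{\cosh^{2}\sigma+\sinh^{2}\tau},\\
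d\xi=\sqrt{\lambda}\;\frac{\cosh^{2}\sigma+\sinh^{2}\tau}{\cosh\sigma\cosh\tau}\,d\sigma .
\end{gather*}
Since $(1+z)^{-1/2}=\sum(-1)^{m}\beta_{m}z^{m}$, we find for $|x|<1$
\[
F=\frac{\sqrt\lambda}{4\pi}\int_{\mathbb R}\Big(\frac{1}{\cosh\sigma}-\frac{x^{2}}{\cosh^{5}\sigma}\Big)\Big(1+\frac{x^{2}}{\cosh^{2}\sigma}\Big)^{-1/2}d\sigma
=\sum_{m\geq0}\gamma_{m}(ip)^{2m}\lambda^{\frac12-m}.
\]
Applying $\partial_{\lambda}^{2}$ proves the lemma.
\end{proof}

The linear part of $P_{2n+1}$ is a total derivative. Modulo total derivatives, its quadratic part equals $c_{n}(\kappa^{(n)})^{2}$ for some number $c_{n}$. Since $\dot\kappa=-h''-\kappa^{2}h$ and $(ds)^{\textstyle\cdot}=\kappa h\,ds$, the part of $\dot a_{2n+1}$ which is linear in $\kappa$ is
\[
2(-1)^{n+1}c_{n}\int_{Y}h\,\kappa^{(2n+2)}\,ds .
\]
By \eqref{E:1.1}, the coefficient of $\lambda^{-n-5/2}$ in $\Tr(\LN+\lambda)^{-2}$ is $\Gamma(n+\frac52)a_{2n+1}$. We integrate \eqref{E:2.1} along the family and compare coefficients, which gives $\Gamma(n+\frac52)\dot a_{2n+1}=-\int_{Y}h\,e_{2n+3}\,ds$. The function $h$ and the finite jets of $\kappa$ at a point are arbitrary, so the linear parts agree. Lemma \ref{Lemma:2.1} with $m=n+1$ now yields the following result.

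\begin{theorem}\label{Theorem:2.2}
For $n\geq0$,
\[
a_{2n+1}=c_{n}\int_{Y}(\kappa^{(n)})^{2}ds+\int_{Y}\widetilde P_{2n+1}\,ds,\qquad c_{n}=\frac{(-1)^{n}\gamma_{n+1}}{2\,\Gamma(n+\frac12)}\neq0,
\]
where every monomial of $\widetilde P_{2n+1}$ has weight $2n+2$ and degree at least $3$.
\end{theorem}

\noindent
{\it Remark} : We have $\gamma_{1}=\frac{5}{128}$ and $\widetilde P_{1}=0$, which recovers the known value $a_{1}=\frac{5}{256\sqrt\pi}\int_{Y}\kappa^{2}ds$. In particular,
\begin{equation}\label{E:2.3}
\int_{Y}\kappa^{2}\,ds\leq C,\qquad\int_{Y}|\kappa|\,ds\leq C .
\end{equation}

We next apply Melrose's interpolation argument. Since $Y$ may have short components, we first rescale the metric.

\begin{corollary}\label{Corollary:2.3}
There is $\delta>0$, depending only on the Neumann heat coefficients of $(M,g)$, such that $(M,\ep^{-2}g)$ has the following properties.
\begin{enumerate}
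\item The geodesic curvature of $Y$ and each of its derivatives are bounded by constants $C$.
\item The normal exponential map is an embedding of $Y\times[0,4\delta]$.
\item Every point at distance at least $3\delta$ from $Y$ is the center of an embedded Euclidean disc of radius $\delta/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In this proof everything refers to $\ep^{-2}g$. Then $\ell,w\geq1$, and $a_{j}$ is multiplied by $\ep^{j}\leq1$. In particular $\|\kappa\|_{L^{2}}\leq C$.

(1) Let $n\geq1$. A monomial of $\widetilde P_{2n+1}$ of degree $d$ contains $2n+2-d\leq2n-1$ derivatives in total. After integrations by parts, one factor has at most $n$ derivatives and the others have at most $n-1$. We estimate the first in $L^{2}$ and the others in $L^{2(d-1)}$, using the Gagliardo--Nirenberg inequality
\[
\|\kappa^{(i)}\|_{L^{p}}\leq C\|\kappa\|_{H^{n}}^{\theta}\|\kappa\|_{L^{2}}^{1-\theta},\qquad\theta=\frac1n\Big(i+\frac12-\frac1p\Big)\leq1 .
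\]
Its constant is uniform on circles of length at least $1$. The exponents $\theta$ add up to $2-\frac{d-2}{2n}$. Hence Theorem \ref{Theorem:2.2} gives $\|\kappa\|_{H^{n}}^{2}\leq C\big(1+\|\kappa\|_{H^{n}}^{2-1/(2n)}\big)$, and (1) follows from the Sobolev inequality.

(2) Let $K$ be the bound for $|\kappa|$ and put $\delta=1/(100(K+1))$. A cut point of $Y$ nearest to $Y$ is either a focal point or the midpoint of a segment orthogonal to $Y$ at both ends. Its distance from $Y$ is therefore at least $\min\{1/K,w/2\}>4\delta$.

(3) Let $N=\{x\mid\dist(x,Y)\geq2\delta\}$. It suffices to show that geodesic loops based in $N$ have length at least $\delta$. Suppose that their least length is $m<\delta$, and let $N_{0}$ be the compact set of base points of loops of length $m$. A loop of length $m$ based on $\partial N$ would lie in a simply connected coordinate rectangle of the collar. This is impossible, because the developing map of the rectangle sends it to a segment with distinct ends.

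So any $x\in N_{0}$ is an interior point of $N$. Developing along its loop gives an orientation preserving isometry $\Lambda$ of $T_{x}M$ such that, for $z$ near $0$, the number $|\Lambda z-z|$ is the length of a geodesic loop at $\exp_{x}z$. This function has a positive local minimum at $0$. Hence $\Lambda$ is a translation and the function is constant. Thus $N_{0}$ is open and closed in $M$ and misses $Y$, which is a contradiction.
\end{proof}

\section{Relation between $\ln\Det^{\ast}\LN$ and $\ln\Det\LD$}

Corollary 2.5 and Theorem 4.3 of \cite{KL} state that on a compact connected oriented Riemannian surface with boundary,
\begin{equation}\label{E:3.1}
\ln\Det^{\ast}\LN-\ln\Det\LD=\frac{1}{2\pi}\int_{Y}\kappa\,ds+\ln\frac AL+\ln\Det^{\ast}Q(0).
\end{equation}
For a flat surface the first two terms on the right are determined by the heat coefficients. In this section we bound the last term from above. We use the fact that the Hilbert transform $D^{-1}Q(0)$ is an involution up to an operator of finite rank. This is due to Belishev \cite{Be}, and Korikov and Kokotov \cite{KK} have used it to express $\Det^{\ast}Q(0)$ by finitely many eigenvalues. We give a direct proof of the inequality that we need.

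Let $\Pi_{0}$ and $\Pi_{1}$ be the orthogonal projections of $L^{2}(Y)$ onto the locally constant and the constant functions. Put
\[
E=|D|+\Pi_{0},\qquad\Sigma=\operatorname{sign}D+\Pi_{0},\qquad G=E^{-1/2}\big(Q(0)+\Pi_{1}\big)E^{-1/2}.
\]
Then $G$ is positive and $\Sigma$ is a self-adjoint involution. The operator $Q(0)-|D|$ is smoothing \cite{GPPS}, and hence so is $G-\Id$. Differentiating $\ln\Det$ along the segment from $E$ to $Q(0)+\Pi_{1}$ gives
\begin{equation}\label{E:3.2}
\Det^{\ast}Q(0)=\Det E\cdot\det G,
\end{equation}
where $\det$ is the Fredholm determinant. On a circle, $\Det^{\ast}|D|$ equals the length. Hence $\Det E\leq L^{b}\leq C$.

\begin{lemma}\label{Lemma:3.1}
The rank of $(\Sigma G)^{2}-\Id$ is at most $4-3\chi$, and $\|G\|\leq C/\ep$.
\end{lemma}

\begin{proof}
Let $f\in C^{\infty}(Y)$ have harmonic extension $\varphi$. We impose the $1-\chi$ linear conditions which make $\star d\varphi$ exact. Write $\star d\varphi=d\psi$ and $\tilde f=\psi|_{Y}$, with $\Pi_{1}\tilde f=0$. We also impose $\Pi_{0}f=\Pi_{0}\tilde f=0$, which are $2b-1$ further conditions. The total number is at most $4-3\chi$.

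The Cauchy--Riemann equations give $Q(0)f=iD\tilde f$ and $Q(0)\tilde f=-iDf$. Hence the operator
\[
{\mathcal H}=(D+\Pi_{0})^{-1}\big(Q(0)+\Pi_{1}\big)=E^{-1/2}\,\Sigma G\,E^{1/2}
\]
satisfies ${\mathcal H}f=i\tilde f$ and ${\mathcal H}\tilde f=-if$. Thus ${\mathcal H}^{2}f=f$, which proves the first assertion.

By Corollary \ref{Corollary:2.3}, $(M,g)$ has a collar of width $4\delta\ep$ on which $\frac12\leq J\leq2$. If $f=\sum f_{\xi}e^{i\xi s}$ on a component of $Y$, we extend it to this collar by
\[
\Big(1-\frac{u}{\delta\ep}\Big)_{+}\sum f_{\xi}\,e^{i\xi s-|\xi|u},
\]
and by zero to the rest of $M$. The Dirichlet principle gives
\[
\langle Q(0)f,f\rangle\leq C\big(\langle|D|f,f\rangle+\ep^{-1}\|f\|^{2}\big).
\]
Since $E\geq\min\{1,2\pi/L\}$, the second assertion follows.
\end{proof}

We have $(\det G)^{2}=\det(\Sigma G\Sigma)\det G=\det\big((\Sigma G)^{2}\big)$. By Lemma \ref{Lemma:3.1}, at most $4-3\chi$ eigenvalues of $(\Sigma G)^{2}$ differ from $1$, and each has modulus at most $C\ep^{-2}$. Together with \eqref{E:3.1} and \eqref{E:3.2}, this proves the following theorem.

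\begin{theorem}\label{Theorem:3.2}
Every flat surface satisfies
\[
\ln\Det^{\ast}\LN-\ln\Det\LD\;\leq\;(4-3\chi)\ln\frac1\ep+C .
\]
\end{theorem}

\section{A lower bound for $-\ln\Det\LD$}

We write $p_{U}(t,x,x')$ for the Dirichlet heat kernel of $U$, and put
\[
R(t)=\Tr e^{-t\LD}-\frac{A}{4\pi t}+\frac{L}{8\sqrt{\pi t}}-\frac\chi6 .
\]
With $\gamma_{E}$ denoting Euler's constant, the Mellin transform gives
\[
-\ln\Det\LD=\int_{0}^{1}R(t)\frac{dt}{t}+\int_{1}^{\infty}\Tr e^{-t\LD}\frac{dt}{t}-\frac{A}{4\pi}+\frac{L}{4\sqrt\pi}+\frac{\gamma_{E}\chi}{6},
\]
and hence
\begin{equation}\label{E:4.1}
-\ln\Det\LD\;\geq\;\int_{0}^{1}R(t)\frac{dt}{t}-C .
\end{equation}

We first consider very small times. By Corollary \ref{Corollary:2.3}, each point of $(M,\ep^{-2}g)$ has a coordinate neighborhood of fixed size in which the metric is bounded with all derivatives. This neighborhood determines the heat kernel at the point up to a uniform $O(t^{\infty})$ \cite{Ka}, and the remainder in the local expansion is controlled by finitely many derivatives of the metric \cite{Gr}. The rescaled surface has area and boundary length at most $C\ep^{-2}$. Its remainder is therefore at most $C\ep^{-2}t^{1/2}$ for $t\leq1$. Scaling back, we get
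\begin{equation}\label{E:4.2}
|R(t)|\leq C\ep^{-3}t^{1/2},\qquad0<t\leq\ep^{2}.
\end{equation}

For larger times we have no useful pointwise bound for $\kappa$, and we rely only on \eqref{E:2.3}. We need the following construction. Suppose that a component $\Gamma$ of $Y$ and a number $\rho>0$ satisfy
\begin{equation}\label{E:4.3}
\int_{I}|\kappa|\,ds\leq\theta\quad\text{for every arclength interval $I$ of length $100\rho$},
\end{equation}
where $\theta$ is small. The interval may wind around $\Gamma$ several times. If $\Gamma$ has length at least $l$ and $l\leq\rho$, then the Cauchy--Schwarz inequality and \eqref{E:2.3} show that \eqref{E:4.3} holds with
\begin{equation}\label{E:4.4}
\theta=C\rho\,l^{-1/2}.
\end{equation}

Develop $\Gamma$ to a curve $\gamma:{\mathbb R}\rightarrow{\mathbb R}^{2}$. Convolve the angle of its inward normal with a standard mollifier of width $\rho$, and let $\bar n(s)$ be the resulting unit vector. It differs from the normal by at most $\theta$, and $|\bar n'|\leq C\theta/\rho$. The map $(s,u)\mapsto\gamma(s)+u\bar n(s)$ is equivariant under the holonomy of $\Gamma$. It induces a flat metric on $\Gamma\times[-10\rho,10\rho]$ which is within a factor $1+C\theta$ of the product metric. Near $u=0$, the half $u\geq0$ is isometric to a neighborhood of $\Gamma$ in $M$. So we may glue the half $u\leq0$ to $M$ and obtain a larger flat surface. We call this half the \emph{exterior collar at scale $\rho$}. Its outer edge is at distance at least $9\rho$ from $M$.

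Now let $t\leq t_{0}$, where $t_{0}>0$ is small and depends only on the heat coefficients, and put $r=t^{2/5}$. Let $Y_{t}$ be the union of the components of $Y$ of length at least $\sqrt t$. They satisfy \eqref{E:4.3} with $\rho=r$ and $\theta=Ct^{3/20}$. Let $M^{+}$ be obtained by attaching their exterior collars at scale $r$. For $y\in Y_{t}$, let $u\mapsto\Psi(y,u)$ be the geodesic of $M^{+}$ which starts at $y$ in the inward normal direction of $M$. We put
\[
{\mathcal T}=\{(y,u)\in Y_{t}\times(0,r)\mid\Psi(y,u)\text{ is defined and lies in }M^{+}\setminus M\}.
\]

The next lemma is a pointwise lower bound for the heat kernel, in the spirit of \cite{Ka,vdB}. Its last term records the normal rays which leave $M$ through an opposite wall.

\begin{lemma}\label{Lemma:4.1}
For $t\leq t_{0}$ there is a function $m_{t}\leq\frac{1}{4\pi t}$ on $M^{\circ}$ such that $p_{M}(t,x,x)\geq m_{t}(x)$ and
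\[
\int_{M}m_{t}\,dx\;\geq\;\frac{A}{4\pi t}-\frac{L}{8\sqrt{\pi t}}-C+\frac{1}{4\pi t}\int_{\mathcal T}e^{-u^{2}/t}\,du\,dy .
\]
\end{lemma}

\begin{proof}
Fix $x\in M^{\circ}$. Let $d(x)$ be its distance in $M^{+}$ to $Y\setminus Y_{t}$, and put $r_{x}=\min\{r,d(x)/2\}$. Then $\exp_{x}:B(0,2r_{x})\rightarrow M^{+}$ is a local isometry. The preimage of $Y$ consists of disjoint pieces of developments of components of $Y_{t}$. Let $U$ be the component of its complement which contains $0$. Then $\exp_{x}U\subset M^{\circ}$, and Brownian motion in $U$ projects to Brownian motion in $M^{\circ}$. Hence
\begin{equation}\label{E:4.5}
p_{M}(t,x,x)\;\geq\sum_{z\in U,\ \exp_{x}z=x}p_{U}(t,0,z)\;\geq\;p_{U}(t,0,0).
\end{equation}

Let $\sigma_{1},\dots,\sigma_{k}$ be the pieces which meet $\partial U\cap B(0,r_{x})$. By \eqref{E:4.3}, each $\sigma_{i}$ is a nearly straight arc of length at most $8r$ which divides $B(0,2r_{x})$ into two parts. The set $U$ lies on the side of the inward normal. Take a point of $\sigma_{i}$ nearest to $0$, and let $u_{i}<r$ be its distance from $0$ and $y_{i}\in Y_{t}$ its image. Then $x=\Psi(y_{i},u_{i})$. The pairs $(y_{i},u_{i})$ are distinct, since each determines the chosen point by reversing the geodesic.

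Use Cartesian coordinates $(z_{1},z_{2})$ centered at the chosen point of $\sigma_{i}$, with the $z_{2}$-axis along the inward normal. The center of the disc becomes $(0,u_{i})$. The arclength along $\sigma_{i}$ from the chosen point is at most $2|z_{1}|$, and so on $\sigma_{i}$
\[
|z_{2}|\leq\omega_{y_{i}}(|z_{1}|),\qquad\text{where}\quad\omega_{y}(v)=2v\int_{y-2v}^{y+2v}|\kappa|\,ds .
\]
The function $\omega_{y}$ is non-decreasing. By \eqref{E:4.3} and \eqref{E:2.3},
\begin{equation}\label{E:4.6}
\omega_{y}(v)\leq v\quad(v\leq r),\qquad\int_{Y_{t}}\omega_{y}(v)\,dy=8v^{2}\int_{Y_{t}}|\kappa|\,ds\leq Cv^{2}.
\end{equation}

The number $4\pi t\,p_{U}(t,0,0)$ is the probability that a planar Brownian bridge of duration $t$, based at the center, stays in $U$. Its coordinates are independent, and each exceeds its initial value by $v$ at some time with probability $e^{-v^{2}/t}$. Thus the bridge leaves $B(0,r_{x})$ with probability at most $4e^{-r_{x}^{2}/2t}$. If it stays in this disc and hits $\sigma_{i}$, then $\min z_{2}\leq H_{y_{i}}$, where
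\[
H_{y}=\omega_{y}(\min\{Z,r\}),\qquad Z=\max|z_{1}|,\qquad{\mathbb E}Z^{2}\leq2t .
\]
By independence this has probability at most $f(y_{i},u_{i})$, where
\[
f(y,u)={\mathbb E}\,e^{-(u-H_{y})_{+}^{2}/t}\;\geq\;e^{-u^{2}/t}.
\]
We may therefore take
\[
m_{t}(x)=\frac{1}{4\pi t}\Big(1-4e^{-r_{x}^{2}/2t}-\sum_{0<u<r,\ \Psi(y,u)=x}f(y,u)\Big).
\]

It remains to integrate. We have $e^{-r^{2}/2t}\leq Ct$. A point with $d(x)<2r$ lies on a normal geodesic of length $d(x)$ from $Y\setminus Y_{t}$, and this part of the boundary has length at most $b\sqrt t$. Hence
\[
\int_{M}e^{-r_{x}^{2}/2t}dx\leq Ct+\int_{Y\setminus Y_{t}}\int_{0}^{\infty}e^{-u^{2}/8t}(1+|\kappa|u)\,du\,dy\leq Ct .
\]
The Jacobian of $\Psi$ is $|1-\kappa u|$, and $\Psi({\mathcal T})$ is disjoint from $M$. By the area formula, the integral over $M$ of the sum in $m_{t}$ is at most
\[
\int_{Y_{t}}\int_{0}^{\infty}f(y,u)(1+|\kappa|u)\,du\,dy-\int_{\mathcal T}e^{-u^{2}/t}\,du\,dy .
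\]
Finally, \eqref{E:4.6} gives
\[
\int_{0}^{\infty}f\,du=\frac{\sqrt{\pi t}}{2}+{\mathbb E}H_{y},\qquad\int_{Y_{t}}{\mathbb E}H_{y}\,dy\leq Ct,\qquad\int_{0}^{\infty}uf\,du\leq Ct .
\]
The double integral over $Y_{t}\times(0,\infty)$ is thus at most $L\sqrt{\pi t}/2+Ct$, which completes the proof.
\end{proof}

For $t_{0}\leq t\leq1$ we simply use the positivity of the trace. We conclude that
\begin{equation}\label{E:4.7}
R(t)\geq-C,\qquad0<t\leq1 .
\end{equation}
The next two lemmas show that $R(t)$ is large on the scale of a thin part.

\begin{lemma}\label{Lemma:4.2}
If $w\leq\ell^{2}$ and $w$ is sufficiently small, then $R(t)\geq c\,w^{-1/5}-C$ for $w^{2}\leq t\leq2w^{2}$.
\end{lemma}

\begin{proof}
Here $r$ is comparable to $w^{4/5}$, and $\ell\geq w^{1/2}>r>\sqrt t$. In particular $Y_{t}=Y$. Let $y_{0}$ be an end of an orthogonal segment of length $w$. We use the exponential map of $M^{+}$ at $y_{0}$ as local coordinates, with the segment on the $z_{2}$-axis. The pieces of boundary through its ends are horizontal at $(0,0)$ and $(0,w)$. Over $|z_{1}|\leq r$ they are graphs which differ from the lines $z_{2}=0$ and $z_{2}=w$ by at most $C\theta r=O(w^{11/10})$.

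Let $y$ be within arclength $r/2$ of $y_{0}$. The normal geodesic from $y$ crosses the second graph almost orthogonally at $u=w+o(w)$. It then moves almost orthogonally across an exterior collar, whose width is much larger than $w$. Hence $(y,u)\in{\mathcal T}$ for $2w\leq u\leq3w$. The last term in Lemma \ref{Lemma:4.1} is therefore at least $e^{-9}rw/(8\pi w^{2})\geq c\,w^{-1/5}$.
\end{proof}

\begin{lemma}\label{Lemma:4.3}
If $\ell$ is sufficiently small, then $R(t)\geq c\,\ell^{-3/10}-C$ for $\ell^{2}\leq t\leq2\ell^{2}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a component of length $\ell$. We show that it is the end of a long thin tube. Put $\rho=\ell^{7/10}$. By \eqref{E:4.4}, every component of $Y$ satisfies \eqref{E:4.3} with $\theta=C\ell^{1/5}$. Let $\widehat M$ be $M$ with all exterior collars at scale $\rho$ attached. Let $T=\Gamma\times[0,8\rho]$ carry the flat metric constructed above. Following the geodesics from $\Gamma$ in the directions $\bar n$ defines a local isometry $\Phi:T\rightarrow\widehat M$ which is the identity on $\Gamma$.

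We claim that $\Phi(\Gamma\times(0,4\rho])\subset M^{\circ}$. Otherwise the embedded curve $\Phi^{-1}(Y)$ has a point $(s_{0},u_{0})$ of least positive height $u_{0}\leq4\rho$. Its component $\beta$ through this point is tangent to the circle $u=u_{0}$. By \eqref{E:4.3}, a lift of $\beta$ contains a graph $u=\eta(s)$ over $|s-s_{0}|\leq\ell$, with $u_{0}=\eta(s_{0})\leq\eta\leq u_{0}+C\theta\ell$. The function $\eta(s)-\eta(s+\ell)$ is non-negative at $s_{0}-\ell$ and non-positive at $s_{0}$, so it has a zero. As $\beta$ is embedded, it is a closed graph over $\Gamma$.

Let $T_{0}$ be the annulus between $\Gamma$ and $\beta$. Any other component of $\Phi^{-1}(Y)$ in $T_{0}$ would be a closed curve in $\{u_{0}\leq u<\eta(s)\}$. This set misses the line $s=s_{0}$, so the curve would develop to a closed curve of diameter at most $C\ell$, contrary to \eqref{E:4.3}. Thus $\Phi$ maps the interior of $T_{0}$ into $M^{\circ}$ and its boundary into $Y$. Its image is then open and closed in $M$. It follows that $A\leq\operatorname{area}(T_{0})\leq C\ell\rho$, which is false for small $\ell$. This proves the claim.

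Next, $\Phi$ is injective on $\Gamma\times(0,\rho]$. Indeed, a shortest path from an image point to $Y$ has length at most $\rho$. By the claim, its lift from any preimage in $\Gamma\times(0,\rho]$ ends on $\Gamma$. Since $\Phi$ is injective on $\Gamma$, all these lifts have the same end and therefore coincide.

Let $x\in\Phi(\Gamma\times[\rho/2,\rho])$. These points fill an area of at least $\ell\rho/4$. The map $\exp_{x}$ sends $B=B(0,\rho/4)$ into $M^{\circ}$. Going once around the tube gives $z\in B$ with $\exp_{x}z=x$ and $0<|z|\leq2\ell$. Since $\rho/\ell\rightarrow\infty$ as $\ell\rightarrow0$, we obtain as in \eqref{E:4.5}
\[
p_{M}(t,x,x)\geq p_{B}(t,0,0)+p_{B}(t,0,z)\geq\frac{1+e^{-1}-o(1)}{4\pi t}\geq m_{t}(x)+\frac ct .
\]
At the other points of $M$ we use $p_{M}(t,x,x)\geq m_{t}(x)$. Lemma \ref{Lemma:4.1} now gives $R(t)\geq c\,\ell\rho/\ell^{2}-C$.
\end{proof}

\begin{theorem}\label{Theorem:4.4}
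Every flat surface satisfies
\[
-\ln\Det\LD\;\geq\;c\,\ep^{-3/20}-C\ln\frac1\ep-C .
\]
\end{theorem}

\begin{proof}
By \eqref{E:4.2}, the interval $(0,\ep^{6})$ contributes at least $-C$ to the integral in \eqref{E:4.1}. By \eqref{E:4.7}, the interval $(\ep^{6},1)$ contributes at least $-C\ln(1/\ep)$. This suffices unless $\ep$ is small.

Let $\ep$ be small. If $w\leq\ell^{2}$, then $\ep=w$ and Lemma \ref{Lemma:4.2} applies. If $w>\ell^{2}$, then $\ell^{2}\leq\ep\leq\ell$ and Lemma \ref{Lemma:4.3} applies. In either case $R(t)\geq c\,\ep^{-3/20}-C$ on an interval $[\tau,2\tau]\subset(\ep^{6},1)$. This improves the previous bound by $c\,\ep^{-3/20}\ln2$.
\end{proof}

\section{Compactness of isospectral sets}

Since $\frac{3}{20}>\frac17$, Theorems \ref{Theorem:3.2} and \ref{Theorem:4.4} give the estimate \eqref{E:1.2}.

\begin{theorem}\label{Theorem:5.1}
For every flat surface, $-\ln\Det^{\ast}\LN\geq\ep^{-1/7}-C$, where $C$ depends only on the Neumann heat coefficients.
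\end{theorem}

We can now prove the main result.

\begin{theorem}\label{Theorem:5.2}
Every sequence of flat surfaces with the same Neumann spectrum has a subsequence which converges in the $C^{\infty}$ topology to a flat surface with that spectrum.
\end{theorem}

\begin{proof}
The spectrum determines the heat coefficients and $\Det^{\ast}\LN$. By Theorem \ref{Theorem:5.1}, the thickness has a positive lower bound along the sequence. Hence Corollary \ref{Corollary:2.3} gives, for the original metrics, uniform bounds for $\kappa$ and all its derivatives, collars of uniform width, and a uniform lower bound for the interior injectivity radius. The area and the boundary length are fixed.

The surfaces are therefore covered by a bounded number of Euclidean discs and boundary normal rectangles of fixed size, in which the metrics and the transition maps are bounded with all derivatives. As the surfaces are connected, their diameters are bounded too. The Cheeger--Gromov compactness theorem (see \cite{AKKLT} for manifolds with boundary) yields a subsequence converging in the $C^{\infty}$ topology. The limit is flat, and it has the same Neumann eigenvalues by the min-max principle.
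\end{proof}

\begin{corollary}\label{Corollary:5.3}
Let $\Omega_{j}\subset{\mathbb R}^{2}$ be smooth bounded connected domains with the same Neumann spectrum. After passing to a subsequence and applying rigid motions, there are a compact surface $M$ and diffeomorphisms $F_{j}:M\rightarrow\overline{\Omega}_{j}$ which converge in $C^{\infty}(M,{\mathbb R}^{2})$ to an immersion $F$. The map $F$ is injective on $M^{\circ}$, and the induced flat metric has the same Neumann spectrum as the $\Omega_{j}$.
\end{corollary}

\begin{proof}
Theorem \ref{Theorem:5.2} gives diffeomorphisms $F_{j}$ whose induced metrics $g_{j}$ converge. Translate $\Omega_{j}$ so that $F_{j}$ sends a fixed point to the origin. The differentials $dF_{j}$ are isometric and parallel for $g_{j}$, so all derivatives of $F_{j}$ are bounded. A subsequence converges to an isometric immersion $F$. If $F$ took the same value at two interior points, then for large $j$ the map $F_{j}$ would take this value near each of them, which is impossible.
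\end{proof}

\noindent
{\it Remark} : The corollary does not assert that $F$ is injective on the boundary. Two boundary arcs may approach each other from the outside, since this does not make the intrinsic geometry degenerate. What is excluded is the pinching of a neck, the shrinking of a hole, and the approach of a hole to another boundary component.

\begin{thebibliography}{99}

\bibitem{AKKLT} M. Anderson, A. Katsuda, Y. Kurylev, M. Lassas and M. Taylor, {\it Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's inverse boundary problem}, Invent. Math. {\bf 158} (2004), 261--321.

\bibitem{Be} M. I. Belishev, {\it The Calderon problem for two-dimensional manifolds by the BC-method}, SIAM J. Math. Anal. {\bf 35} (2003), 172--182.

\bibitem{vdB} M. van den Berg, {\it On the asymptotics of the heat equation and bounds on traces associated with the Dirichlet Laplacian}, J. Funct. Anal. {\bf 71} (1987), 279--293.

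\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, {\it Mayer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. {\bf 107} (1992), 34--65.

\bibitem{EW} J. Edward and S. Wu, {\it Determinant of the Neumann operator on smooth Jordan curves}, Proc. Amer. Math. Soc. {\bf 111} (1991), 357--363.

\bibitem{Gi} P. B. Gilkey, {\it Asymptotic Formulae in Spectral Geometry}, Chapman \& Hall/CRC, 2004.

\bibitem{GPPS} A. Girouard, L. Parnovski, I. Polterovich and D. A. Sher, {\it The Steklov spectrum of surfaces: asymptotics and invariants}, Math. Proc. Cambridge Philos. Soc. {\bf 157} (2014), 379--389.

\bibitem{GWW} C. Gordon, D. Webb and S. Wolpert, {\it Isospectral plane domains and surfaces via Riemannian orbifolds}, Invent. Math. {\bf 110} (1992), 1--22.

\bibitem{Gr} P. Greiner, {\it An asymptotic expansion for the heat equation}, Arch. Rational Mech. Anal. {\bf 41} (1971), 163--218.

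\bibitem{GG} C. Guillarmou and L. Guillop\'e, {\it The determinant of the Dirichlet-to-Neumann map for surfaces with boundary}, Int. Math. Res. Not. (2007), Art. ID rnm099.

\bibitem{JW} Y. Jin and Z. Wang, {\it The Steklov determinant and compactness of isospectral planar domains}, arXiv:2608.22330.

\bibitem{Ka} M. Kac, {\it Can one hear the shape of a drum?}, Amer. Math. Monthly {\bf 73} (1966), no. 4, part II, 1--23.

\bibitem{Kh} H. H. Khuri, {\it Heights on the moduli space of Riemann surfaces with circle boundaries}, Duke Math. J. {\bf 64} (1991), 555--570.

\bibitem{Ki} Y.-H. Kim, {\it Surfaces with boundary: their uniformizations, determinants of Laplacians, and isospectrality}, Duke Math. J. {\bf 144} (2008), 73--107.

\bibitem{KL} K. Kirsten and Y. Lee, {\it The zeta-determinant of the Dirichlet-to-Neumann operator of the Steklov Problem on forms}, arXiv preprint, April 2024.

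\bibitem{KK} D. Korikov and A. Kokotov, {\it The determinant of the Dirichlet-to-Neumann map for a surface with boundary and periods of holomorphic differentials on its double}, arXiv:2608.09737.

\bibitem{Me} R. B. Melrose, {\it Isospectral sets of drumheads are compact in $C^{\infty}$}, MSRI preprint, 1983.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, {\it Moduli space, heights and isospectral sets of plane domains}, Ann. of Math. {\bf 129} (1989), 293--362.

\end{thebibliography}

\end{document}
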